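\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Ker}{Ker}

\title{Surjections between pure surface braid groups:\\ a proof by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei Chen proved that, for a surface $S$ of finite type and genus at least two, every surjection $PB_n(S)\to PB_m(S)$ is a forgetful homomorphism followed by an automorphism. We give a short proof that uses neither cohomology nor relations between Dehn twists. If two point-pushing subgroups survived a surjection onto $\pi_1(S)$, their images would be generated by two elements each, which is too few for a nontrivial normal subgroup. The proof applies whenever $\chi(S)\le -2$.
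\end{abstract}

\section{Introduction}
Let $S=S_{g,p}$ be the connected orientable surface of genus $g$ with $p\ge 0$ punctures, and let $\PConf_n(S)\subset S^n$ be the space of ordered $n$-tuples of distinct points. The \emph{pure braid group} and the \emph{braid group} of $S$ on $n$ strands are
\[
PB_n(S):=\pi_1(\PConf_n(S))\quad\text{and}\quad B_n(S):=\pi_1(\PConf_n(S)/\Sigma_n),
\]
where the symmetric group $\Sigma_n$ reorders the points. Discarding all but $m$ of the points defines a \emph{forgetful homomorphism} $PB_n(S)\to PB_m(S)$. This paper gives a simple proof of the following theorem.

\begin{thm}[Surjections $PB_n(S)\to PB_m(S)$]\label{main}
Let $S=S_{g,p}$ with $g\ge 2$, or more generally with $\chi(S)\le -2$, and let $m,n>0$. If $F:PB_n(S)\to PB_m(S)$ is a surjective homomorphism, then $n\ge m$ and $F$ is a forgetful homomorphism followed by an automorphism of $PB_m(S)$.
\end{thm}

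For $g\ge2$ this is the main theorem of Chen \cite[Theorem 1.1]{Chen19}, who goes on to use it in computing the automorphism group of $PB_n(S)$. We do not revisit that application. The case $n=m$ says that $PB_n(S)$ is \emph{Hopfian}, meaning that its surjective endomorphisms are injective; we assume this only for $\pi_1(S)$. The argument also recovers \cite[Corollary 1.2]{Chen19}, for which Bellingeri--Gon\c{c}alves--Guaschi \cite{BGG} gave another proof.

\begin{cor}[Surjections $B_n(S)\to PB_m(S)$]\label{full}
If $\chi(S)\le -2$, $n>1$ and $m>0$, then $PB_m(S)$ is not a quotient of $B_n(S)$.
\end{cor}

\begin{rem}
Well-known maps show that Theorem \ref{main} fails for the two remaining hyperbolic surfaces $S_{0,3}$ and $S_{1,1}$. Write $S=G\setminus\{1\}$, where the group $G$ is $\mathbb{C}^*$ or the torus, and map $\PConf_2(S)$ to $S$ by $(x,y)\mapsto xy^{-1}$. With either variable fixed, this is a homeomorphism onto the complement of a point in $S$. The induced homomorphism $PB_2(S)\to\pi_1(S)$ is therefore surjective on the kernels of both forgetful homomorphisms.
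\end{rem}

The difficulty in Theorem \ref{main} lies in the case $m=1$, for which Chen has given two proofs. In \cite{Chen19} she computes cup products on $\PConf_n(S)$ using Totaro's spectral sequence and analyzes the pairs of classes whose product vanishes. She then concludes, following F.~E.~A.~Johnson and Salter, with Theorem \ref{classical}(b) below. Her later proof \cite{Chen25} is the closest to ours, as it exploits cyclic centralizers in the target. It reduces the problem to $\pi_1(S)^n$ by showing that the Dehn twists around pairs of points map trivially. This takes an Euler class computation for closed surfaces, and a further calculation with five lantern-type relations for punctured ones. Profinite analogues are due to Mochizuki--Tamagawa \cite{MT}, Hoshi--Minamide--Mochizuki \cite{HMM} and Sawada \cite{Saw}. The exceptional role of the free group of rank two in low genus is known from \cite{BMPP,CFR,HMM,Saw}.

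We borrow the use of finitely generated normal subgroups from \cite{Chen19,MT}, the use of centralizers from \cite{Chen25}, and, slightly rearranged, the induction on $m$ from \cite{Chen19}. Our contribution is to replace the computations above by a count of generators, which comes from cutting the surface along one loop and treats closed and punctured surfaces alike. The count does not recover Chen's results on homomorphisms onto a free group of rank two or to general torsion-free hyperbolic groups, but Theorem \ref{main} needs neither.

\section{Proof of the classification of surjections}
We rely on two classical results. The first collects three properties of surface groups. For (a) see \cite[Section 1.1]{FM}. Part (b) is due to Schreier for free groups and to Greenberg \cite{Gre} for Fuchsian groups; see also \cite{KS}. Part (c) holds because these groups are finitely generated and residually finite \cite{Hem}.

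\begin{thm}[Surface groups]\label{classical}
Let $T$ be a connected orientable surface of finite type with $\chi(T)<0$.
\begin{itemize}
\item[(a)] Nontrivial elements of $\pi_1(T)$ have cyclic centralizers.
\item[(b)] Nontrivial finitely generated normal subgroups of $\pi_1(T)$ have finite index.
\item[(c)] The group $\pi_1(T)$ is Hopfian.
\end{itemize}
\end{thm}

From now on $\chi(S)\le-2$. Fix a base point $(x_1,\dots,x_n)\in\PConf_n(S)$, and set $PB_0(S):=1$.

\begin{thm}[Fadell--Neuwirth \cite{FN}]\label{FN}
For $I\subset\{1,\dots,n\}$, forgetting the points indexed by $I$ gives an exact sequence
\[
1\to PB_{|I|}\big(S\setminus\{x_k:k\notin I\}\big)\to PB_n(S)\to PB_{n-|I|}(S)\to 1,
\]
in which the injection adds the points $x_k$, $k\notin I$, as stationary strands.
\end{thm}

In particular, the kernel of forgetting the $i$th point is the \emph{point-pushing subgroup}
\[
K_i:=\pi_1\big(S\setminus\{x_k:k\ne i\},\,x_i\big)\trianglelefteq PB_n(S).
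\]
Filling in a puncture is surjective on fundamental groups, so forgetting the $i$th point maps every other $K_j$ onto the corresponding subgroup of $PB_{n-1}(S)$. By forgetting points one at a time, we see that
\begin{equation}\label{kernel}
\text{the kernel of forgetting the points indexed by $I$ is }K_I:=\langle K_i:i\in I\rangle .
\end{equation}
Thus $K_1,\dots,K_n$ generate $PB_n(S)$, and the $K_j$ with $j\neq i$ generate the kernel of the homomorphism $P_i:PB_n(S)\to\pi_1(S)$ that remembers only the $i$th point.

All the geometry of the proof is in the following observation.

\begin{lem}\label{cut}
Let $i\ne j$. The group $K_i$ is generated by elements $\alpha$ with the following property: $K_j$ is generated by a subgroup that commutes with $\alpha$ together with one more element.
\end{lem}

\begin{proof}
Put $X:=S\setminus\{x_k:k\ne i,j\}$, so that
\[
K_i=\pi_1(X\setminus\{x_j\},x_i)\quad\text{and}\quad K_j=\pi_1(X\setminus\{x_i\},x_j).
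\]
The standard generators of $K_i$ are simple loops: $2g$ nonseparating ones, and one around each puncture of $X\setminus\{x_j\}$. The surface relation makes the loop around $x_j$ redundant. Let $\alpha$ be any of the others, and let $U$ be the component of $X\setminus\alpha$ that contains $x_j$. Then $X\setminus \alpha$ is either $U$ itself or the disjoint union of $U$ and a once-punctured disk.

The surface $X\setminus\alpha$ is obtained by cutting $X\setminus\{x_i\}$ along the properly embedded open arc $\alpha\setminus\{x_i\}$. Since this arc is contractible, van Kampen's theorem gives in both cases
\[
K_j=\pi_1(U,x_j)*\mathbb{Z}.
\]
Finally, a loop $\beta$ in $U$ based at $x_j$ is disjoint from $\alpha$. Placing the $i$th point at $\alpha(s)$ and the $j$th point at $\beta(t)$, with the other points fixed, therefore defines a map from a torus to $\PConf_n(S)$. Hence $\alpha$ and $\beta$ commute in $PB_n(S)$.
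\end{proof}

We can now count generators.

\begin{lem}\label{key}
Let $T$ be a connected orientable surface of finite type with $\chi(T)\le-2$, and let $R:PB_n(S)\to\pi_1(T)$ be a surjective homomorphism. Then $R(K_i)\ne1$ for exactly one $i$, and $R$ factors through $P_i$.
\end{lem}

\begin{proof}
Since the point-pushing subgroups generate $PB_n(S)$, there is an $i$ with $R(K_i)\neq1$. Let $j\ne i$. One of the generators $\alpha$ given by Lemma \ref{cut} has $R(\alpha)\ne1$. By Theorem \ref{classical}(a), any subgroup that commutes with $\alpha$ has cyclic image under $R$. So $R(K_j)$ is generated by two elements. It is also normal in $\pi_1(T)$, because $R$ is surjective.

Suppose that $R(K_j)\neq 1$. By Theorem \ref{classical}(b), it is the fundamental group of a finite cover $T'$ of $T$. The first Betti number of $T'$ satisfies
\[
b_1(T')\ge 1-\chi(T')\ge 1-\chi(T)\ge 3,
\]
which is impossible for a group with two generators. Hence $R(K_j)=1$ for all $j\ne i$, and $R$ factors through $P_i$ by \eqref{kernel}.
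\end{proof}

The theorem follows by turning the strands into punctures one at a time.

\begin{proof}[Proof of Theorem \ref{main}]
Two surjections onto the same group that have the same kernel differ by an automorphism of that group. By \eqref{kernel}, it is therefore enough to show that $\Ker(F)=K_I$ for some set $I$ with $|I|=n-m$. We prove this by induction on $m\geq 0$, for all $n\ge0$ and all $S$ with $\chi(S)\le-2$ at once. For $m=0$, take $I=\{1,\dots,n\}$.

Let $m>0$, and let $Q:PB_m(S)\to\pi_1(S)$ remember only the first point. By Lemma \ref{key}, we have $Q\circ F=A\circ P_i$ for some $i$ and some surjective endomorphism $A$ of $\pi_1(S)$. By Theorem \ref{classical}(c), $A$ is injective, so
\[
F^{-1}(\Ker(Q))=\Ker(P_i).
\]
Thus $F$ restricts to a surjection $\Ker(P_i)\to\Ker(Q)$ whose kernel is all of $\Ker(F)$. By Theorem \ref{FN}, this restriction is a surjection
\[
PB_{n-1}(S_{g,p+1})\to PB_{m-1}(S_{g,p+1}),
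\]
and the point-pushing subgroups of its domain are the $K_j$ with $j\ne i$. By induction, its kernel is $K_I$ for a set $I$ with $|I|=(n-1)-(m-1)=n-m$.
\end{proof}

The corollary holds because the full braid group cannot single out a strand.

\begin{proof}[Proof of Corollary \ref{full}]
A surjection $B_n(S)\to PB_m(S)$ would give a surjection $R:B_n(S)\to\pi_1(S)$. The subgroup $R(PB_n(S))$ has finite index, so it is $\pi_1(T)$ for a finite cover $T$ of $S$, and $\chi(T)\le-2$. By Lemma \ref{key}, exactly one of $K_1,\dots,K_n$ has nontrivial image under $R$. But conjugation by a braid permutes these subgroups as the braid permutes the points, so they are all conjugate in $B_n(S)$. This is a contradiction since $n>1$.
\end{proof}

\end{document}
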